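\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Classifying homogeneous ultra-metric spaces]{A short proof of the coarse classification of homogeneous ultra-metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Banakh and Zarichnyi that the sharp entropy is a complete coarse invariant of homogeneous ultra-metric spaces. For two spaces of the same sharp entropy we build a single tower whose even levels model the first space and whose odd levels model the second. The construction needs only division with remainder, and it treats all infinite values of the entropy at once.
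\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The aim of this paper is to simplify the proof of the coarse classification of homogeneous ultra-metric spaces, due to T.~Banakh and I.~Zarichnyi \cite{BZ1}.

We begin with the terminology. All metric spaces are non-empty, and $B_r(x)$ and $O_r(x)$ are the closed and the open ball of radius $r$ about $x$. A metric space $(X,d)$ is called
\begin{itemize}
\item {\em ultra-metric} if $d(x,z)\le\max\{d(x,y),d(y,z)\}$ for all $x,y,z\in X$;
\item {\em homogeneous} if its isometry group acts transitively;
\item {\em proper} if it is unbounded and its closed balls are compact.
\end{itemize}
All three properties hold for the {\em anti-Cantor set} $2^{<\w}$, the space of eventually zero binary sequences with the distance $\max_n2^n|x_n-y_n|$.

\begin{definition}
A map $f:X\to Y$ is {\em bornologous} if for each $r>0$ there is $R>0$ such that $d(x,x')<r$ implies $d(f(x),f(x'))<R$. The spaces $X,Y$ are {\em coarsely equivalent}, written $X\sim Y$, if there are bornologous maps $f:X\to Y$ and $g:Y\to X$ such that $g\circ f$ and $f\circ g$ are at finite distance from the identity maps.
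\end{definition}

For $B\subset X$ and $\e>0$ let $\Ent_\e(B)$ be the least cardinality of a set $N\subset B$ with $B\subset\bigcup_{x\in N}O_\e(x)$. As in \cite{BZ1}, put
$$\Ent_\e^\delta(X)=\sup_{x\in X}\Ent_\e(B_\delta(x))\quad\mbox{and}\quad
\Ent^\sharp(X)=\min_{\e>0}\,\sup_{\delta<\infty}\big(\Ent_\e^\delta(X)\big)^+,$$
where $\lambda^+$ is the least cardinal greater than $\lambda$. The cardinal $\Ent^\sharp(X)$ is the {\em sharp entropy} of $X$. The classification theorem \cite[Theorem 3]{BZ1} reads as follows.

\begin{theorem}\label{class}
For homogeneous ultra-metric spaces $X$ and $Y$, we have $X\sim Y$ if and only if $\Ent^\sharp(X)=\Ent^\sharp(Y)$.
\end{theorem}

Its hardest case is $\Ent^\sharp(X)=\aleph_0$, which gives the next statement \cite[Theorem 1]{BZ1} and settles a question from \cite[\S5]{BDHM}.

\begin{corollary}\label{proper}
All proper homogeneous ultra-metric spaces are coarsely equivalent to $2^{<\w}$.
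\end{corollary}

The proof in \cite{BZ1} constructs a morphism between two towers of balls. The sizes of its fibers are kept in real intervals $[a_i,b_i]$, which are found by a separate induction involving infinite products \cite[Lemmas 3 and 4]{BZ1}. Uncountable successor and limit cardinals need two further arguments. The case of $\aleph_0$ was extended in \cite{BZ2} by a refined construction of tower morphisms. T.~Banakh and D.~Repov\v s \cite{BR} then extended the uncountable case, quoting \cite{BZ2} for $\aleph_0$, and the further generalization \cite{BPRS} quotes \cite{BR} for metric spaces.

We construct no morphism between given towers. Instead we build one new tower in which the number of {\em grandchildren} of a vertex is prescribed on each level (Lemma~\ref{key}). Its even levels and its odd levels are then two homogeneous towers with coarsely equivalent bases. What makes this easy is that two consecutive degrees $q,q+1$ on each level are enough. Such a pair passes from one level to the next by division with remainder (Lemma~\ref{div}), so no errors accumulate.

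Several ingredients are borrowed. Towers, the elementary facts of Sections~\ref{s:ent} and~\ref{s:tow}, and the idea of distributing children almost evenly while exhausting a tower along a branch come from \cite{BZ1}. A.~Mart\'\i nez-P\'erez \cite{MP} showed that coarse equivalence of ultra-metric spaces amounts to the existence of an interlacing tower, which he calls a common zig-zag chain. Blocks of two consecutive sizes are a familiar device in the theory of Rokhlin towers; compare \cite{EP}. Our contribution is the direct construction of the interlacing tower in Section~\ref{s:int}. No result of these papers is assumed.

The proof of Theorem~\ref{class} is complete at the end of Section~\ref{s:class}. The same device also works without homogeneity. In Section~\ref{s:cantor} we use it to reprove the following case of \cite[Theorem 5]{BZ2}, which contains the infinite-product criterion \cite[Theorem 2]{BZ1}.

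\begin{theorem}\label{cantor}
Let $X$ be an ultra-metric space with $\Ent^\sharp(X)=\aleph_0$. Suppose that for each $r>0$ there is $R$ such that every ball $B_R(x)$ contains two points at distance at least $r$. Then $X\sim2^{<\w}$.
\end{theorem}

\section{Counting balls}\label{s:ent}

Let $X$ be an ultra-metric space. From now on an {\em $r$-ball} is an open ball of radius $r>0$. The $r$-balls partition $X$, and $\Ent_r(B)$ is the number of those that meet $B$. For $R\ge r$ let $N_X(r,R)$ be the supremum, over all $R$-balls, of the number of $r$-balls in an $R$-ball. Since $O_R(x)\subset B_R(x)\subset O_{R+1}(x)$,
\begin{equation}\label{e1}
\Ent^\sharp(X)=\min_{r>0}\,\sup_{R\ge r}N_X(r,R)^+.
\end{equation}
The supremum is non-increasing in $r$, so all sufficiently large $r$ attain the minimum. For such $r$ and any cardinal $\lambda$,
\begin{equation}\label{e2}
\lambda<\Ent^\sharp(X)\iff\lambda\le N_X(r,R)\mbox{ for all sufficiently large }R.
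\end{equation}
If $X$ is bounded, then $\Ent^\sharp(X)=2$. If $X$ is unbounded, then $\Ent^\sharp(X)$ is infinite, because there are infinitely many $r$-balls and any finitely many of them lie in one ball.

\begin{proposition}\label{inv}
Coarsely equivalent ultra-metric spaces have the same sharp entropy.
\end{proposition}

\begin{proof}
Let $f:X\to Y$ and $g:Y\to X$ be bornologous, with $d(g(f(x)),x)\le C$ for all $x$. Given $r>0$, take $r'>C$ such that $d(y,y')<r$ implies $d(g(y),g(y'))<r'$. By the ultra-metric inequality, $d(f(x),f(x'))<r$ implies $d(x,x')<r'$. So $f$ sends points of distinct $r'$-balls to distinct $r$-balls. For each $R'\ge r'$ there is $R\ge r$ such that $f$ sends every $R'$-ball into an $R$-ball, and then $N_X(r',R')\le N_Y(r,R)$. Now (\ref{e1}) gives $\Ent^\sharp(X)\le\Ent^\sharp(Y)$, and symmetry gives equality.
\end{proof}

\section{Towers}\label{s:tow}

\begin{definition}
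A {\em tower} $T$ is a sequence of non-empty sets and surjections
$$L_0\to L_1\to L_2\to\cdots$$
such that any two elements of $L_0$ have the same image in some $L_n$. Write $x_n$ for the image of $x\in L_0$ in $L_n$. The {\em base} $[T]$ is the set $L_0$ with the ultra-metric $\rho(x,y)=\min\{n:x_n=y_n\}$.
\end{definition}

The sets $L_n$ are the {\em levels} of $T$, and their elements are its {\em vertices}. The preimages of $v\in L_n$ in $L_{n-1}$ and in $L_{n-2}$ are the {\em children} and the {\em grandchildren} of $v$. The tower is {\em homogeneous of type} $(k_0,k_1,\dots)$ if, for each $n$, every vertex of $L_{n+1}$ has exactly $k_n$ children.

Let $X$ be an ultra-metric space and let $0<r_0<r_1<\cdots$ tend to infinity. The sets of $r_n$-balls, with the maps given by inclusion, form a tower $T_X(r_0,r_1,\dots)$. If $X$ is homogeneous, this tower is homogeneous of type $(N_X(r_n,r_{n+1}))_{n\ge0}$.

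\begin{proposition}\label{base}
The base of $T_X(r_0,r_1,\dots)$ is coarsely equivalent to $X$.
\end{proposition}

\begin{proof}
Let $f(x)=O_{r_0}(x)$, and let $g$ pick a point in each $r_0$-ball. Then $\rho(f(x),f(y))\le n$ if and only if $d(x,y)<r_n$, so $f$ and $g$ are bornologous. Also $f\circ g=\id$ and $d(g(f(x)),x)<r_0$.
\end{proof}

For a tower $T$ let $T^\ev$ be the tower $L_0\to L_2\to\cdots$ and let $T^\od$ be the tower $L_1\to L_3\to\cdots$. The $(n+1)$-balls of $[T]$ are the fibers of $L_0\to L_n$. Thus $T^\ev$ and $T^\od$ can be identified with $T_{[T]}(1,3,5,\dots)$ and $T_{[T]}(2,4,6,\dots)$, and Proposition~\ref{base} gives

\begin{corollary}\label{evenodd}
For every tower $T$ we have $[T^\ev]\sim[T^\od]$.
\end{corollary}

\begin{proposition}\label{type}
The base of a homogeneous tower of type $(k_n)$ is isometric to the space of eventually zero sequences in $\prod_nk_n$ with the distance $\min\{n:a_i=b_i\mbox{ for all }i\ge n\}$. In particular, it is determined up to isometry by the type.
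\end{proposition}

\begin{proof}
Fix $o\in L_0$. Label the children of each vertex of $L_{n+1}$ bijectively by the elements of the cardinal $k_n$, giving $o_n$ the label $0$. Send $x\in L_0$ to the sequence of labels of $x_0,x_1,\dots$, which is eventually zero. Every eventually zero sequence is obtained: start at $o_m$ for a large $m$ and descend according to the labels. For any $x,y$ we have $x_m=y_m$ for large $m$, so $x_n=y_n$ if and only if the labels of $x_i$ and $y_i$ agree for all $i\ge n$.
\end{proof}

\section{Interlacing towers}\label{s:int}

Sums and products in this section are those of cardinals. In particular, $q+1=q$ for infinite $q$.

\begin{lemma}\label{div}
For any cardinals $q\ge1$ and $c\ge3q^2$ there is a cardinal $p$ with $1\le p\le c$ and the following property. For each $s\in\{p,p+1\}$, the cardinal $c$ is a sum of $s$ terms from $\{q,q+1\}$, at least one of which equals $q$.
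\end{lemma}

\begin{proof}
If $c$ is infinite, take $p=c$ and let all terms equal $q$. If $c$ is finite, take $p=\lfloor c/q\rfloor-1$. Then $p\ge2q$, and hence
$$qs\le q(p+1)\le c<q(p+2)\le(q+1)p\le(q+1)s.$$
So $c=qs+t$ with $0\le t<s$. Take $t$ terms equal to $q+1$ and $s-t$ terms equal to $q$.
\end{proof}

\begin{lemma}\label{key}
Let $(c_n)_{n\ge1}$ be cardinals with $c_1=1$ and $c_n\ge3c_{n-1}^2$ for $n\ge2$. Then there is a tower in which, for each $n\ge2$, every vertex of $L_n$ has exactly $c_n$ grandchildren.
\end{lemma}

\begin{proof}
Put $q_1=1$. Given $q_{n-1}\le c_{n-1}$, let $q_n\le c_n$ be the cardinal $p$ that Lemma~\ref{div} provides for $q=q_{n-1}$ and $c=c_n$.

For $n\ge1$ and $s\in\{q_n,q_n+1\}$ we define a rooted tree $D_n(s)$, with leaves on level $0$ and root on level $n$, whose root has $s$ children. The tree $D_1(s)$ is a root with $s$ leaves. For $n\ge2$ write
$$c_n=\sum_{i<s}s_i,\quad\mbox{where }s_i\in\{q_{n-1},q_{n-1}+1\}\mbox{ and }s_0=q_{n-1},$$
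and form $D_n(s)$ by joining the roots of disjoint copies of the trees $D_{n-1}(s_i)$, $i<s$, to a new root. The new root has $c_n$ grandchildren. By induction, every vertex of level $j\ge2$ has $c_j$ grandchildren.

Since $s_0=q_{n-1}$, we may identify $D_{n-1}(q_{n-1})$ with the copy number $0$ in $D_n(q_n)$. This gives a chain
$$D_1(q_1)\subset D_2(q_2)\subset D_3(q_3)\subset\cdots$$
in which no vertex acquires new children. Let $L_n$ be the set of vertices of level $n$ in the union, and map each vertex to its parent. These maps are surjective, and any two leaves lie below the root of some $D_n(q_n)$. So the union is the required tower.
\end{proof}

For example, to interlace a binary and a ternary tower one can begin with $c_2=4$ and $c_3=81$. Then $q_2=3$ and $q_3=26$, and the sums used are $4=1+1+2=1+1+1+1$ and $81=23\cdot3+3\cdot4=27\cdot3$.

\section{Proof of Theorem~\ref{class}}\label{s:class}

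The ``only if'' part is Proposition~\ref{inv}. Suppose that $\Ent^\sharp(X)=\Ent^\sharp(Y)=\kappa$. If $\kappa$ is finite, then both spaces are bounded and $X\sim Y$. So let $\kappa$ be infinite.

Put $X_n=X$ for even $n$ and $X_n=Y$ for odd $n$. Take $r_0=r_1>0$ so large that (\ref{e2}) holds for both spaces and all $r\ge r_0$, and put $c_1=1$. Let $n\ge2$ and suppose that $c_{n-1}<\kappa$ has been defined. Then $3c_{n-1}^2<\kappa$, so by (\ref{e2}) there is $r_n\ge r_{n-2}+1$ with
$$c_n:=N_{X_n}(r_{n-2},r_n)\ge3c_{n-1}^2.$$
By (\ref{e2}) again $c_n<\kappa$, and the induction continues.

Let $T$ be the tower given by Lemma~\ref{key}. Both $T^\ev$ and $T_X(r_0,r_2,\dots)$ are homogeneous of type $(c_2,c_4,\dots)$. Both $T^\od$ and $T_Y(r_1,r_3,\dots)$ are homogeneous of type $(c_3,c_5,\dots)$. By Propositions~\ref{base} and~\ref{type} and Corollary~\ref{evenodd},
$$X\sim[T^\ev]\sim[T^\od]\sim Y.$$
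This proves Theorem~\ref{class}.\qed
\smallskip

If $X$ is a proper homogeneous ultra-metric space, then all $N_X(r,R)$ are finite by compactness and homogeneity. As $X$ is unbounded, $\Ent^\sharp(X)=\aleph_0$. This applies to $2^{<\w}$ too, and Corollary~\ref{proper} follows.

\section{Proof of Theorem~\ref{cantor}}\label{s:cantor}

Without homogeneity the pair $\{q,q+1\}$ has to depend on the vertex. The next lemma replaces Lemma~\ref{div}.

\begin{lemma}\label{div2}
Let $m\ge1$ be an integer and $c=6m^2$. Let $I$ be a finite set with $|I|\ge2c^2$, and let $q_i\in\{1,\dots,m\}$ for $i\in I$. Then there is an integer $p$ with $1\le p\le m|I|$ and the following property. For any $s\in\{p,p+1\}$ and $j\in I$, there are numbers $s_i\in\{q_i,q_i+1\}$ with $s_j=q_j$, and a partition of $I$ into $s$ groups, such that $\sum_{i\in G}s_i=c$ for each group $G$.
\end{lemma}

\begin{proof}
Put $S=\sum_{i\in I}q_i$ and $p=\lceil S/(c-m)\rceil$, so that $2c^2\le S\le m|I|$ and $1\le p\le S$. For $s\in\{p,p+1\}$ we have $s<S/(c-m)+2$, whence
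$$s(c-2m)<S-\frac{Sm}{c-m}+2c\le S\le s(c-m).$$
Thus $t=S/s$ satisfies $c-2m<t\le c-m$.

Tile $[0,S)$ by half-open intervals $J_i$ of lengths $q_i$. For $0\le k<s$ let $G_k$ consist of those $i$ for which the left end of $J_i$ lies in $[kt,(k+1)t)$. The tiles indexed by $G_k$ fill $[a_k,a_{k+1})$, where $a_k$ is the least end of a tile with $a_k\ge kt$. Since $0\le a_k-kt<m$ for $0\le k\le s$, the sum $w=\sum_{i\in G_k}q_i$ differs from $t$ by less than $m$. Hence $c-3m<w<c$ and
$$|G_k|\ge w/m>6m-3\ge3m>c-w.$$
So we can add $1$ to exactly $c-w$ of the numbers $q_i$ with $i\in G_k\setminus\{j\}$.
\end{proof}

Let $X$ be as in Theorem~\ref{cantor}. Take $r_0>0$ such that $N_X(r,R)$ is finite whenever $r_0\le r\le R$. Iterating the second hypothesis, we see that for any $r$ and any finite $M$, every ball of sufficiently large radius contains at least $M$ $r$-balls.

We choose radii $r_n$ and, for $n\ge1$, functions $q:P_n\to\{1,\dots,m_n\}$, where $P_n$ is the set of $r_n$-balls. Take $r_1>r_0$ such that each $B\in P_1$ has at least two children in $P_0$, and put $q(B)=m_1=1$. Given $r_n$, $m_n$ and $q$ on $P_n$, put $c_n=6m_n^2$ and take $r_{n+1}\ge r_n+1$ such that each $B\in P_{n+1}$ has at least $2c_n^2$ children. Let $q(B)$ be the number $p$ that Lemma~\ref{div2} provides for $m=m_n$ and the values of $q$ on the children of $B$. It is at most $m_{n+1}=m_nN_X(r_n,r_{n+1})$.

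Next, for each $B\in P_n$ with $n\ge1$, we choose $s(B)\in\{q(B),q(B)+1\}$ and split the children of $B$ into $s(B)$ groups. Fix $o\in X$, let $A_n=O_{r_n}(o)\in P_n$, and put $s(A_n)=q(A_n)$. Once $s(B)$ is known for some $B\in P_{n+1}$ with $n\ge1$, Lemma~\ref{div2} gives the groups and the values of $s$ on the children of $B$. When $B=A_{n+1}$ we take $j=A_n$, so that $s(A_n)$ is unchanged. Every ball is reached by descending from the first $A_n$ above it, so $s$ is defined everywhere. Finally, split the children of each $B\in P_1$ into $s(B)\le2$ non-empty groups arbitrarily.

Let $Q_n$ be the set of groups formed by $r_n$-balls, and let $T$ be the tower
$$P_0\to Q_0\to P_1\to Q_1\to\cdots.$$
Then $T^\ev=T_X(r_0,r_1,\dots)$. For $n\ge1$ a group $G\in Q_n$ has $\sum_{B\in G}s(B)=c_n$ grandchildren, so $T^\od$ is homogeneous of type $(c_1,c_2,\dots)$. By Proposition~\ref{type}, its base is the group $\bigoplus_n\IZ/c_n\IZ$ with a proper invariant ultra-metric. Proposition~\ref{base} and Corollaries~\ref{evenodd} and~\ref{proper} now give
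$$X\sim[T^\ev]\sim[T^\od]\sim2^{<\w}.$$
This proves Theorem~\ref{cantor}.\qed
\smallskip

Let us deduce \cite[Theorem 2]{BZ1}. There $X$ is a proper ultra-metric space and $\prod_nE_n/e_n<\infty$, where $E_n$ and $e_n$ are the supremum and the minimum of $\Ent_{r_n}(B_{r_{n+1}}(x))$ over $x\in X$, for some increasing radii $r_n\to\infty$. Each $e_n$ is finite by properness, hence so is each $E_n$. Since $N_X(r_1,r_{n+1})\le E_1\cdots E_n$ and $X$ is unbounded, $\Ent^\sharp(X)=\aleph_0$. Unboundedness also gives $E_n\ge2$ for infinitely many $n$. As $E_n/e_n\to1$, we get $e_n\ge2$ for infinitely many $n$. So Theorem~\ref{cantor} applies and $X\sim2^{<\w}$.

\section{An Open Problem}

The growth condition in Lemma~\ref{key} was chosen for convenience, but some restriction is necessary. If $(c_2,c_3,\dots)=(2,3,2,3,\dots)$, then a vertex of $L_{2k+2}$ would have $2^{k+1}$ descendants in $L_0$ and at least $3^k$ in $L_1$, which is impossible for $k\ge2$. We do not know the exact condition.

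\begin{problem}
For which sequences $(c_n)_{n\ge2}$ of positive integers is there a tower in which every vertex of $L_n$ has exactly $c_n$ grandchildren?
\end{problem}

\end{document}
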